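# A Short Proof of the Hardness of Distributed Signaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the distributed signaling problem, $m$ mediators hold partial information about an item sold in a second price auction, and one must choose their announcements so as to maximize revenue. The main theorem of Feldman, Tennenholtz and Weinstein states that an $O(m^{1/2-\varepsilon})$-approximation for this problem yields an $O(N^{1-2\varepsilon})$-approximation for Maximum Independent Set on $N$ nodes.

We give a short proof of this theorem. We order the mediators and let each one interfere only with later ones. The instance becomes triangular, and a single counting lemma replaces the case analysis of the original proof. Combined with a graph product argument of Chalermsook, Laekhanukit and Nanongkai, the same lemma shows that the problem is NP-hard to approximate within $m^{1-\varepsilon}$. This exponent is optimal.

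## 1 Introduction

What bidders are told about an item affects how much they compete for it. A seller who holds all the information can choose a signal that earns at least half of the optimal revenue in polynomial time [GNS07]. Feldman, Tennenholtz and Weinstein [FTW14] showed that no comparable guarantee is possible, unless P = NP, when the information is spread among many sources. This paper simplifies their proof.

The difficulty is visible in a small example. An ad impression has one of four equally likely types. Each type is worth $4$ to its own advertiser and nothing to the other three. With no information the expected revenue is $1$. If one source announces whether the type lies in $\{3,4\}$, the types are grouped into two pairs and the revenue is $2$. If a second source also announces whether the type is $3$, one pair is cut and the revenue returns to $1$. Thus announcements create pairs and also cut them, and such conflicts can encode the edges of a graph.

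### 1.1 Model

We use the model of [FTW14]. There are $k$ bidders and a set $I$ of $n$ items. One item is drawn from a public prior $\mu$, and bidder $i$ has a public value $v_{ij}\ge 0$ for item $j$.

Each of $m$ mediators holds a partition of $I$. A *strategy profile* selects a coarsening of every mediator's partition. The common refinement $\mathcal P$ of these coarsenings is the *joint partition*. The bidders learn which part of $\mathcal P$ contains the drawn item and bid their conditional expected values. The expected second price is therefore

$$R(\mathcal P)=\sum_{P\in\mathcal P}\ \max\nolimits^{(2)}_{i}\ \sum_{j\in P}\mu(j)\,v_{ij},$$

where $\max^{(2)}$ denotes the second largest entry, counted with multiplicity. We call the term indexed by $P$ the *contribution* of $P$.

The problem $\mathbf{DSP}(n,k,m)$ asks for a strategy profile of maximum revenue. A *$\rho$-approximation* is a polynomial time algorithm that attains at least a $1/\rho$ fraction of the optimum.

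### 1.2 Our Results

Our main contribution is a new proof of the following theorem.

**Theorem 1.1** (Hardness of approximating DSP [FTW14, Theorem 1.1]). *Let $\varepsilon>0$ be a constant. An $O(m^{1/2-\varepsilon})$-approximation for $\mathbf{DSP}(2m,m+1,m)$ yields an $O(N^{1-2\varepsilon})$-approximation for Maximum Independent Set on graphs with $N$ nodes.*

The proof is in Section 3.1 and uses no outside results. We keep the items, the bidders and the $\ell$ copies of each node from [FTW14], and we change what the mediators know.

In the original reduction, adjacent mediators cut each other's pairs. The revenue is then bounded by sorting the speaking mediators according to whether a neighbor speaks and whether a second copy of the same node speaks, with two separation arguments in the last case. In our reduction, only the earlier of two adjacent mediators cuts the other's pair. As a result, *no part ever contains items of two speaking mediators*, and this one fact gives both the lower and the upper bound on the revenue. The remaining error comes from the items of silent mediators, which visibly occupy at most $N$ parts.

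Our counting lemma holds for every graph, and applying it to a graph power gives a stronger bound.

**Theorem 1.2** (The optimal exponent). *Let $\varepsilon\in(0,1)$ be a constant. An $O(m^{1-\varepsilon})$-approximation for $\mathbf{DSP}(2m,m+1,m)$ yields an $O(N^{1-\varepsilon/2})$-approximation for Maximum Independent Set on graphs with $N$ nodes.*

For every $\delta>0$, it is NP-hard to approximate Maximum Independent Set within $N^{1-\delta}$ [Hås99, Zuc07]. Hence it is NP-hard to approximate $\mathbf{DSP}$ within $O((\min\{n,k,m\})^{1-\varepsilon})$. The exponent cannot be improved: $\mathbf{DSP}$ has a $\max\{1,\min\{n,k-1\}\}$-approximation [FTW14, Theorem 1.2], and this ratio equals $m$ on our instances.

### 1.3 Additional Related Work

Ghosh, Nazerzadeh and Sundararajan [GNS07] studied the case of one fully informed mediator, and Emek et al. [EFG+12] studied randomized signals sent by a single auctioneer. The reduction of [FTW14] is the only earlier proof of Theorem 1.1 that we know of. Our comparisons and theorem numbers refer to the arXiv version of that paper.

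Adjacency conditions imposed in one direction along a linear order also occur in the semi-induced matchings of Elbassioni et al. [ERRS09]. Chalermsook, Laekhanukit and Nanongkai [CLN13] obtained tight hardness for induced and semi-induced matchings by showing that the error of a natural reduction grows only additively under graph products. Section 3.2 adapts their idea, and proves directly the bound it needs.

## 2 Preliminaries

Graphs are simple and have at least two nodes. We write $\alpha(G)$ for the size of a largest independent set of $G$, and $[N]$ for $\{1,\dots,N\}$.

In our instances each mediator $t$ holds a partition $\{X_t,\ I\setminus X_t\}$. The mediator can either *speak*, by reporting this partition, or be *silent*, by reporting $\{I\}$. A strategy profile is thus a set $S$ of speakers, and we write $R(S)$ for its revenue. Two items share a part of the joint partition exactly when they belong to the same sets $X_t$ with $t\in S$.

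## 3 The Computational Problem

Section 3.1 presents the reduction and proves Theorem 1.1. Section 3.2 applies the same reduction to a different graph to prove Theorem 1.2.

### 3.1 Hardness of approximating DSP

We prove the following quantitative statement. It slightly sharpens [FTW14, Theorem 3.2], which has $N+1$ in place of $N$ in the ratio.

**Theorem 3.1.** *For every integer $\ell\ge1$, one call to a $\rho$-approximation for $\mathbf{DSP}(2\ell N,\ell N+1,\ell N)$, together with $\mathrm{poly}(\ell N)$ further time, approximates Maximum Independent Set on $N$ nodes within $\rho(1+N/\ell)$.*

*Proof of Theorem 1.1.* Take $\ell=N$. Then $m=N^2$, and the ratio is $2\rho=O((N^2)^{1/2-\varepsilon})=O(N^{1-2\varepsilon})$. ∎

The idea of the reduction is to give every mediator a pair of items. By speaking, a mediator sets its own pair apart and cuts the pairs of its later neighbors. Formally, let $H$ be a graph on $m$ linearly ordered nodes, and define an instance $D(H)$ of $\mathbf{DSP}(2m,m+1,m)$ as follows.

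- **Items.** Each node $t$ owns a *pair* of items $a_t,b_t$. The prior is uniform.
- **Bidders.** Each node $t$ has a bidder who values $a_t$ at $2m$. One extra bidder values every item $b_t$ at $2m$. All other values are $0$.
- **Mediators.** Each node $t$ is a mediator, with
$$X_t=\{a_t,b_t\}\cup\{b_s : s>t \text{ and } s \text{ is adjacent to } t\}.$$

**Claim 3.2.** *A part contributes $1$ if it contains some $a_t$ and at least one more item. Otherwise it contributes $0$.*

*Proof.* The sum $\sum_{j\in P}\mu(j)v_{ij}$ counts the items of $P$ that bidder $i$ wants, and it can exceed $1$ only for the extra bidder. So the second largest sum is $1$ if two bidders want items of $P$, and $0$ otherwise. ∎

Call a part *profitable* if it contributes $1$. For a set $S$ of speakers, define:

- $J(S)$, the set of speakers that have no earlier neighbor in $S$;
- $q(S)$, the number of profitable parts that contain an item owned by a silent mediator.

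The set $J(S)$ is always independent in $H$, and it equals $S$ when $S$ is independent.

**Lemma 3.3.** *For every $S$, we have $|J(S)|\le R(S)\le |J(S)|+q(S)$.*

*Proof.* If $s<t$, then $X_t$ contains both items of $t$ and neither item of $s$. Hence no part contains items of two speakers. Also, $X_s$ cuts the pair of $t$ exactly when $s$ is an earlier neighbor of $t$. Hence a speaker's pair lies in one part exactly when that speaker belongs to $J(S)$.

It follows that the pairs of $J(S)$ lie in $|J(S)|$ different parts, all profitable. Any other profitable part has at least two items, at most one of which is owned by a speaker, so it is counted by $q(S)$. ∎

Letting a maximum independent set speak shows that $D(H)$ has optimal revenue at least $\alpha(H)$. Therefore the output $S$ of a $\rho$-approximation satisfies

$$\alpha(H)/\rho\ \le\ |J(S)|+q(S).\tag{1}$$

It remains to choose $H$ so that $q(S)$ is small.

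*Proof of Theorem 3.1.* Let $G$ be a graph on $[N]$. Form $H$ by replacing every node with $\ell$ copies, where copies of $u$ and $v$ are adjacent exactly when $u$ and $v$ are. List the copies of node $1$ first, then those of node $2$, and so on. Clearly $\alpha(H)\ge\ell\,\alpha(G)$.

Run the $\rho$-approximation on $D(H)$ to obtain $S$. Output the set $A$ of nodes that have a copy in $J(S)$, or any single node if $J(S)$ is empty. Then $A$ is a nonempty independent set of $G$, and $|J(S)|\le\ell|A|$.

Let $t$ be a silent copy of a node $v$. No speaker's set contains $a_t$. A speaker's set contains $b_t$ exactly when that speaker is a copy of a neighbor $u<v$ of $v$. This condition depends only on $v$, and it never holds for $v=1$. So the items of silent mediators occupy at most $N$ parts: the part outside all the speakers' sets, and one part for each $v\ge2$. Thus $q(S)\le N$, and (1) gives

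$$\ell\,\alpha(G)/\rho\ \le\ \ell|A|+N\ \le\ (\ell+N)\,|A|.$$

That is, $\alpha(G)\le\rho(1+N/\ell)\,|A|$. ∎

### 3.2 The optimal exponent

Following [CLN13], we now use a graph power in place of copies. Let $G=([N],E)$ and fix an integer $d\ge1$. Let $H$ have node set $[N]^d$, in any linear order, with $s$ and $t$ adjacent when $s_it_i\in E$ for some coordinate $i$. Here $m=N^d$.

**Claim 3.4.** *Every set $S$ of speakers in $D(H)$ satisfies $q(S)\le dN+1$.*

*Proof.* Let $P$ be a part counted by $q(S)$. By Claim 3.2 it contains some $a_t$. If $t$ is silent, then $P$ is the unique part outside all the speakers' sets.

Suppose that $t$ speaks. Then $P\subseteq X_t$, so an item of $P$ owned by a silent mediator must be $b_s$ for a later neighbor $s$ of $t$. Choose $i$ with $s_it_i\in E$. A speaker $r<t$ with $r_i=t_i$ would also be an earlier neighbor of $s$, and then $X_r$ would separate $b_s$ from $a_t$. So $t$ is the first speaker whose $i$-th coordinate is $t_i$. There are $dN$ choices of a coordinate and its value, hence at most $dN$ such speakers $t$, and $t$ determines $P$. ∎

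*Proof of Theorem 1.2.* Take $d=\lceil2/\varepsilon\rceil$. The $d$-th Cartesian power of an independent set of $G$ is independent in $H$, so $\alpha(H)\ge\alpha(G)^d$. Run the assumed algorithm on $D(H)$ to obtain $S$. Its ratio is $\rho=O(N^{d(1-\varepsilon)})$.

Since $J(S)$ is independent in $H$, each of its $d$ coordinate projections is independent in $G$. Output a largest projection $A$, or any single node if $J(S)$ is empty. Then $|J(S)|\le|A|^d$, so (1) and Claim 3.4 give

$$\alpha(G)^d/\rho\ \le\ |A|^d+dN+1\ \le\ (dN+2)\,|A|^d .$$

Taking $d$-th roots yields $\alpha(G)/|A|=O(N^{1-\varepsilon+1/d})=O(N^{1-\varepsilon/2})$. ∎

## 4 Discussion

The proof of Theorem 1.1 uses only three facts about the valuations: no part contributes more than $1$, a singleton contributes $0$, and a part containing a pair contributes $1$. These facts remain true if each item $b_t$ is given its own bidder. So approximation within $O(m^{1/2-\varepsilon})$ is NP-hard even when the prior is uniform and the valuation matrix is a multiple of the identity, as in the example of the introduction. Claim 3.4 does need the single extra bidder, and we do not know whether Theorem 1.2 extends to identity valuations.

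Both of our reductions use many mediators. They leave untouched the question, raised in [FTW14], of how well $\mathbf{DSP}$ can be approximated with only two.
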